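\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\md}{\operatorname{mod}}

\title{The number of indecomposable modules\\ over a representation-finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of the largest number of indecomposable modules over a representation-finite algebra of dimension $d$ over an algebraically closed field. Up to a bounded factor, this number is $4^{d/3}$. It was previously known to lie between $2^{\sqrt d}$ and a polynomial multiple of $4^d$. As an application, we prove that the largest nilpotency index of the radical of the module category, and the largest finite degree of an irreducible morphism, are also of order $4^{d/3}$.
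\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. If $A$ is representation-finite, then it is natural to ask how large the category $\md A$ of finite dimensional modules can be in comparison with $A$. Let $u(A)$ be the number of isomorphism classes of indecomposable $A$-modules, and let $u(d)$ be the supremum of $u(A)$ over the representation-finite $k$-algebras of dimension $d$.

That $u(d)$ is finite was first proved by model theory, by Herrmann, Jensen and Lenzing (\cite{HJL}). Explicit estimates came from the theory of multiplicative bases and coverings (\cite{BGRS,GR}), together with Bongartz's classification of the large sincere simply connected algebras (\cite{B82}). In particular, an indecomposable module over a basic representation-finite algebra of dimension $d$ has dimension at most $\max\{2d,1000\}$. The number of indecomposables is much less well understood than their dimensions. The best estimates that we know of are those recorded in \cite[Thm.~26]{B13} (see also \cite[13.1]{B23}). They place $u(d)$ between $2^{\sqrt d}$ and $4^d$ times a polynomial in $d$, and so they leave the type of growth of $u(d)$ undetermined. Our main theorem gives its exact order.

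\begin{Thm}\label{thm1}
There is an absolute constant $c$ such that, for every $d\geqslant 1$,
\[
4^{(d-10)/3}\leqslant u(d)\leqslant c\,4^{d/3}.
\]
Moreover, if $A$ is basic and representation-finite of dimension $d$, and if $m$ is the largest dimension of an indecomposable projective or injective $A$-module, then $u(A)\leqslant c\,m^c\,4^{(d-m)/3}$.
\end{Thm}

Hence $u(d)^{1/d}$ tends to $\sqrt[3]{4}=1.587\ldots$, whatever the characteristic of $k$. The second assertion shows that algebras which come within a constant factor of the maximum have indecomposable projectives of bounded dimension. We make no attempt to optimise $c$.

A second measure of the size of $\md A$ is the least integer $r(A)$ such that $\rad^{r(A)}=0$, where $\rad$ is the radical of $\md A$. It is closely related to the degrees of irreducible morphisms introduced by Liu (\cite{L92}, see \cite{CL,CLT}). The lemma of Harada and Sai (\cite{HS}) and the above bound on dimensions give $r(A)=O(4^d)$. Let $r(d)$ be the largest value of $r(A)$, and let $\delta(d)$ be the largest finite left or right degree of an irreducible morphism, over the representation-finite algebras of dimension $d$.

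\begin{Thm}\label{thm2}
There is an absolute constant $c$ such that, for every $d\geqslant 5$,
\[
4^{(d-10)/3}\leqslant \delta(d)<r(d)\leqslant c\,4^{d/3}.
\]
\end{Thm}

The lower bounds come from a family of string algebras. For the upper bounds we work, as in the earlier estimates, in the universal cover. It is not enough to count the modules whose support is a line, because an indecomposable module may involve two long lines which vary independently. We prove, using the Tits form, that there are never more than two, and that they then start from configurations which we call forks. The lines starting from forks cannot use a path of the algebra in both directions. This halves the exponent in the bound for their number, and compensates exactly for the second line. Finally, the constant $\sqrt[3]{4}$ comes from an inequality on the number of paths in certain bipartite quivers.

The first section collects the known results that we use. The second one proves the inequality on bipartite quivers. In the third section we describe the indecomposable modules over the universal cover, and in the fourth one we count the lines which occur in this description. Theorem~\ref{thm1} is proved in the fifth section and Theorem~\ref{thm2} in the last one.

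\section{Preliminaries}

\subsection{Notations}

Unless otherwise stated, $A$ is basic and representation-finite. We denote by $d$ its dimension, by $n$ the number of its simple modules, and by $m$ the largest dimension of an indecomposable projective or injective module. Modules are covariant functors, and paths are composed from left to right. We set
\[
\lambda=2^{1/3}.
\]
A quantity is \emph{bounded} if it is at most some absolute constant. We write $f\prec g$ if $f\leqslant c\,m^c g$ for some absolute constant $c$. The characteristic function of a set of vertices $L$ is denoted by $\chi_L$.

\subsection{Ray categories and coverings}

We refer to \cite{BGRS}, \cite[Ch.~13, 14]{GR} and \cite[\S\S 2--5]{B13} for the following facts. Let $\cP$ be the ray category of $A$ and $Q$ its quiver. Every non-zero morphism of $\cP$ is represented by at least one path of $Q$.

\begin{enumerate}[(R1)]
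\item For each vertex $v$, the set $\cP(v,v)$ consists of the identity and the powers of one nilpotent morphism. Each $\cP(v,w)$ is cyclic under the action of $\cP(v,v)$ or under that of $\cP(w,w)$.
\item The linearisation $k\cP$ is representation-finite, and it has the same Cartan matrix and the same Auslander-Reiten quiver as $A$. In particular, $\cP$ has $d$ non-zero morphisms, and $m$ is the largest number of non-zero morphisms with a given domain, or with a given codomain.
\item A functor $F\colon D\to\cP$ between finite ray categories is \emph{cleaving} if it satisfies the following conditions and their duals: $F\mu=0$ if and only if $\mu=0$; and if $\alpha$ is an arrow of $D$ and $\mu$ is a morphism with the same domain such that $F\mu$ factors through $F\alpha$, then $\mu$ factors through $\alpha$. In this case $kD$ is representation-finite.
\end{enumerate}

A finite category with zero morphisms which has no oriented cycle, and at most one non-zero morphism between any two objects, is a ray category. We shall use (R3) for such categories $D$ only.

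Let $\widetilde\cP\to\cP$ be the universal cover (taken block by block) and let $\Lambda=k\widetilde\cP$. Paths of $Q$ and non-zero morphisms of $\cP$ lift uniquely once a lift of one of their ends is given. The covering automorphisms, which we call \emph{translations}, act transitively on the fibres. We shall use the following properties (see also \cite{G81,BrG,BLS}).

\begin{enumerate}[(R1)]
\setcounter{enumi}{3}
\item The push-down functor induces a bijection from the indecomposable $\Lambda$-modules, up to isomorphism and translation, to the indecomposable $k\cP$-modules, up to isomorphism.
\item The quiver of $\Lambda$ has no oriented cycle, and $\dim\Lambda(i,j)\leqslant 1$ for all $i,j$. At most three arrows start, and at most three end, at each vertex. The support of an indecomposable module is a finite convex subcategory.
\item Every finite convex subcategory $H$ of $\Lambda$ is representation-directed and satisfies the separation condition and its dual. In particular, if $z$ is a source of $H$, then distinct indecomposable summands of the radical of the projective $H$-module at $z$ are supported in distinct connected components of $H\setminus\{z\}$.
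\end{enumerate}

It follows that an arrow $i\to j$ of such an $H$ is the only path from $i$ to $j$. Otherwise, over the convex hull of $\{i,j\}$, the radical of the projective at $i$ would have the simple module at $j$ as a proper direct summand, whereas the complement of $i$ in this hull is connected.

A \emph{line} is a convex subcategory of $\Lambda$ which is the path category of a quiver of type $\mathbb A_r$, with $r\geqslant 1$ and any orientation. It \emph{starts at} $z$ if $z$ is one of its ends.

\subsection{Tits forms and supports}

Let $H$ be a finite $k$-category given by a quiver without oriented cycles and a minimal set of relations, of which $r_{ij}$ go from $i$ to $j$. Its \emph{Tits form} is
\[
q_H(y)=\sum_i y_i^2-\sum_{i\to j}y_iy_j+\sum_{i,j}r_{ij}y_iy_j .
\]
The Tits form of a convex subcategory is obtained by restriction. We write $(y,y')=q_H(y+y')-q_H(y)-q_H(y')$, and $e_i$ for the basis vectors. An integer vector is \emph{positive} if it is non-zero and has non-negative coordinates, and it is a \emph{root} if $q_H(y)=1$.

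If $H$ is representation-finite, then $q_H(y)\geqslant 1$ for every positive $y$. If $H$ is representation-directed, then the dimension vector gives a bijection from the indecomposable modules to the positive roots (\cite{B83}). By Ovsienko's theorem, the coordinates of these roots are at most $6$ (\cite[1.0]{R84}). If $y$ is supported on a line with ends $a,b$, then
\begin{equation}\label{eq:line}
q_H(y)=\tfrac12\,(y_a^2+y_b^2)+\tfrac12\sum_{i\to j}(y_i-y_j)^2,
\end{equation}
where the sum runs over the arrows of the line.

Let $S$ be the support of an indecomposable $\Lambda$-module. We call a vertex of $S$ \emph{special} if its valency in the quiver of $S$ is not $2$, or if it is the origin or the end of a minimal relation of $S$.

The algebra $S$ is sincere and representation-directed. Bongartz proved that such an algebra belongs, up to duality, to one of $24$ families as soon as it has at least $72$ vertices (\cite{B82}; see \cite[6.3]{R84}, where $72$ is lowered to $14$). The members of one family are obtained from a fixed pattern by varying the lengths, and in some cases the orientations, of finitely many linear subquivers. We only use the following consequence of this classification.

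\begin{prop}[Bongartz]\label{prop:list}
The number of special vertices in the support of an indecomposable $\Lambda$-module is bounded.
\end{prop}

\section{Paths in bipartite quivers}

Extremal problems on the number of paths in acyclic quivers were studied by Perl (\cite{Pe}). We need an estimate in which both vertices and arrows are counted, and in which multiple arrows are allowed provided that they are not consecutive. We shall repeatedly use the inequality
\begin{equation}\label{eq:T}
T\leqslant\lambda^{T+2}\qquad\text{for every integer }T\geqslant1 .
\end{equation}
It is checked directly for $T\leqslant 4$, with equality for $T=4$, and it follows for larger $T$ because $5/4<\lambda$.

\begin{prop}\label{prop:paths}
Let $G$ be a finite bipartite quiver without oriented cycles, with $N$ vertices and $E$ arrows. Assume that no vertex is both the target of a multiple arrow and the source of a multiple arrow. Then the number of paths in $G$, including the trivial ones, is at most $c\,\lambda^{E+N/2}$, where $c$ is an absolute constant.
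\end{prop}

\begin{proof}
Define the \emph{weight} of a vertex to be $1/2$ plus the number of arrows ending there. Call a vertex \emph{heavy} if it is the target of a multiple arrow.

Assume first that every vertex can be reached from a vertex $v_0$. Number the vertices $v_0,v_1,\ldots$ so that arrows increase the index. Let $f(v)$ be the number of paths from $v_0$ to $v$, and let $c_t$ be the sum of the weights of $v_1,\ldots,v_t$. For $t\geqslant 1$ the weight of $v_t$ is at least $3/2$, and it is at least $5/2$ if $v_t$ is heavy. We prove by induction that
\begin{equation}\tag{$H_t$}
f(v_t)\leqslant\lambda^{c_t+3/2},\quad\text{and}\quad f(v_t)\leqslant\lambda^{c_t}\ \text{ if $v_t$ is not heavy.}
\end{equation}
This is clear for $t=0$. Assume that $(H_0),\ldots,(H_t)$ hold.

We first claim the following. If $j\leqslant t$ and if $X$ is a multiset of $T\geqslant 1$ vertices among $v_0,\ldots,v_j$ in which no heavy vertex is repeated, then
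\begin{equation}\tag{$\star$}
\sum_{v\in X}f(v)\leqslant\lambda^{c_j+T+2}.
\end{equation}
Indeed, $f(v_i)\leqslant\lambda^{c_{j-1}+3/2}$ for $i<j$. If $v_j$ is not heavy, then every term of the sum is at most $\lambda^{c_j}$, and ($\star$) follows from \eqref{eq:T}. If $v_j$ is heavy, then it occurs at most once and $f(v_j)\leqslant\lambda^{c_j+3/2}<2\lambda^{c_j-1}$. The other terms are at most $\lambda^{c_j-1}$. The sum is then at most $(T+1)\lambda^{c_j-1}$, and ($\star$) follows from \eqref{eq:T} applied to $T+1$.

Now let $X$ be the multiset of the sources of the $T$ arrows ending at $v_{t+1}$. By hypothesis, no heavy vertex is repeated in $X$. So ($\star$) gives
\[
f(v_{t+1})\leqslant\lambda^{c_t+T+2}=\lambda^{c_{t+1}+3/2}.
\]
Assume that $v_{t+1}$ is not heavy, so that $X$ has no repetition. Let $v_j$ be the element of $X$ with largest index. If $j=0$, then $f(v_{t+1})=1$. Otherwise, replace $v_j$ in $X$ by the sources of the $T'$ arrows ending at $v_j$. This does not change the sum of the values of $f$. Since $G$ is bipartite, the new elements differ from the remaining elements of $X$. We thus obtain a multiset of $T+T'-1$ vertices among $v_0,\ldots,v_{j-1}$ in which no heavy vertex is repeated. By ($\star$),
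\[
f(v_{t+1})\leqslant\lambda^{c_{j-1}+T+T'+1}=\lambda^{c_j+T+1/2}\leqslant\lambda^{c_{t+1}}.
\]
This proves $(H_{t+1})$.

In general, number the vertices $w_1,\ldots,w_N$ so that arrows increase the index. The weights add up to $E+N/2$ and each is at least $1/2$. Apply the above to the full subquiver of the vertices which can be reached from $w_s$. It shows that the number of paths from $w_s$ to $w_t$ is at most
\[
\lambda^{3/2}\,\lambda^{E+N/2}\,\lambda^{-s/2}\,\lambda^{-(N-t)/2}.
\]
Summing over $s$ and $t$ gives the result.
\end{proof}

\section{Indecomposable modules over the universal cover}\label{sec:cover}

In this section $M$ is an indecomposable $\Lambda$-module, $S$ is its support, $x$ is its dimension vector and $q=q_S$.

A \emph{corner} of $S$ is a non-special vertex which is a source or a sink. Let $z$ be a corner, say a source. No relation starts at $z$, so the radical of the projective at $z$ is the direct sum of two indecomposable projectives. By (R6), $S\setminus\{z\}$ has exactly two connected components. Adding $z$ to each of them, we get the two \emph{sides} of $z$. They are convex, and each arrow and each relation of $S$ lies in one of them. The same holds if $z$ is a sink.

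For a side $H$ of $z$ we set
\[
q^\circ_H(y)=q_H(y)-\tfrac12\,y_z^2,\qquad\langle y,y'\rangle=(y,y')-y_zy'_z .
\]
So $\langle\,,\rangle$ takes integer values and $\langle y,y\rangle=2q^\circ_H(y)$. If $H,H'$ are the two sides of $z$, then $q=q^\circ_H+q^\circ_{H'}$.

\begin{defn}
A side $H$ of $z$ is \emph{forked} if $q^\circ_H(y)\leqslant0$ for some positive vector $y$ on $H$.
\end{defn}

Such a vector has $y_z>0$. Therefore the two sides of a corner are not both forked: suitable multiples of the two vectors would agree at $z$ and give a positive vector on which $q\leqslant0$. The typical example of a forked side is a quiver of type $\mathbb D$ whose long arm ends at $z$. The next lemma shows that the other sides carry very simple modules.

\begin{lem}\label{lem:unforked}
Let $H$ be a side of a corner $z$ and assume that $H$ is not forked. Then the restriction of $x$ to $H$ is the sum of the characteristic functions of $x_z$ lines starting at $z$. Moreover $q_H^\circ(x)\geqslant x_z/2$.
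\end{lem}

\begin{proof}
Let $u$ be a positive root of $q_H$ with $u_z>0$. Since $0<q_H^\circ(u)=1-u_z^2/2$, we have $u_z=1$ and $\langle u,u\rangle=1$. If $u'$ is another such root, then $0<q^\circ_H(u+u')=1+\langle u,u'\rangle$. Hence
\begin{equation}\label{eq:nonneg}
\langle u,u'\rangle\geqslant0 .
\end{equation}

Assume that $u\neq e_z$. For $i$ in the support of $u$ we have $1\leqslant q_H(u-e_i)=2-(u,e_i)$, so that $(u,e_i)\leqslant1$. Since $\sum_iu_i(u,e_i)=2$ and $u_z=1$, some $i\neq z$ in the support satisfies $(u,e_i)=1$. Then $u-e_i$ is again a positive root. By induction we get positive roots
\[
u_0=e_z,\ u_1,\ \ldots,\ u_r=u\qquad\text{with}\quad u_j-u_{j-1}=e_{i_j},\quad i_j\neq z .
\]
For $j<l$ the vector $u_l-u_j$ is positive and vanishes at $z$. So
\[
1\leqslant q_H(u_l-u_j)=1-\langle u_j,u_l\rangle .
\]
Together with \eqref{eq:nonneg}, this shows that $u_0,\ldots,u_r$ are orthonormal for $\langle\,,\rangle$. Set $i_0=z$. For $j\neq l$ it follows that $(e_{i_j},e_{i_l})=\langle e_{i_j},e_{i_l}\rangle$ equals $-1$ if $|j-l|=1$, and $0$ otherwise. In particular the $i_j$ are pairwise distinct. The support of $u$ is convex, and two vertices joined by an arrow are not joined by a relation. Thus this support is a line starting at $z$, and $u$ is its characteristic function.

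An indecomposable summand of $M|_H$ which vanishes at $z$ would be a proper summand of $M$. So the above applies to the dimension vector of every indecomposable summand of $M|_H$. This gives the first assertion, and the second one follows from \eqref{eq:nonneg}.
\end{proof}

We can now describe $x$. Apart from a part of bounded complexity, it consists of at most two lines.

\begin{prop}\label{prop:structure}
Either $S$ is a line and $x=\chi_S$, or there exist a connected full subquiver $S_0$ of $S$ and lines $L_1,\ldots,L_t$, with $0\leqslant t\leqslant2$, having the following properties.
\begin{enumerate}[(a)]
\item Each $L_j$ has at least two vertices and starts at a corner $z_j\in S_0$. It lies in one side of $z_j$, and the other side is forked.
\item $x=x|_{S_0}+\sum_j\chi_{L_j\setminus\{z_j\}}$.
\item $S_0$ is the union of a bounded number of paths which meet only at their ends, and the $z_j$ are among these ends. Each of these paths is non-zero and is the only path of $\Lambda$ between its ends. On those of length at least $2$, the vector $x$ is constant.
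\end{enumerate}
\end{prop}

\begin{proof}
Assume that some corner $z$ has no forked side. Then $1=q(x)\geqslant x_z$ by \ref{lem:unforked}. So each side of $z$ is a single line, $S$ is a line and $x=\chi_S$. From now on we assume that each corner $z$ has one forked side $F_z$ and one side $U_z$ which is not forked.

We first prove that, if $z'\neq z$ is a corner lying in $U_z$, then $U_{z'}\subsetneq U_z$. The side of $z'$ which does not contain $z$ is contained in $U_z$, so we have to show that it is not $F_{z'}$. Assume that it is, and let $y$ be a positive vector on $F_{z'}$ with $q^\circ_{F_{z'}}(y)\leqslant0$. By \ref{lem:unforked}, there is a line in $U_z$ with ends $z$ and $z'$. It meets $F_{z'}$ only in $z'$. Extend $y$ by the constant $y_{z'}$ on this line and by zero elsewhere. By \eqref{eq:line}, the resulting vector satisfies $q^\circ_{U_z}(y)=q^\circ_{F_{z'}}(y)\leqslant0$, a contradiction.

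Let $a_1,\ldots,a_r$ be the corners $a$ for which $U_a$ is maximal under inclusion, and write $U_i=U_{a_i}$. Every corner lies in some $U_i$. By the above, $a_j\notin U_i$ for $i\neq j$. Since $U_j$ is connected and avoids $a_i$, it is then disjoint from $U_i$. The vertex $a_i$ has valency $1$ in $U_i$, so $U_i$ contains another vertex of odd valency, and this vertex is special. Hence $r$ is bounded, by \ref{prop:list}.

By \ref{lem:unforked}, $x|_{U_i}$ is a sum of $x_{a_i}\leqslant 6$ characteristic functions of lines. Call $i$ \emph{long} if one of these lines has at least $18$ vertices. Define a positive vector $y$ as follows. Outside the $U_i$ with $i$ long, set $y=3x$. If $i$ is long, let $y$ take the successive values $3x_{a_i},3x_{a_i}-1,\ldots,1$ on the first vertices of such a line, and the value $0$ on the rest of $U_i$. By \eqref{eq:line} we have $q^\circ_{U_i}(y)=3x_{a_i}/2$ for $i$ long. Therefore, using \ref{lem:unforked},
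\[
1\leqslant q(y)=9q(x)-\sum_{i\text{ long}}\bigl(9q^\circ_{U_i}(x)-q^\circ_{U_i}(y)\bigr)\leqslant9-3\sum_{i\text{ long}}x_{a_i}.
\]
So the $U_i$ with $i$ long contain at most two of our lines in total. Let $L_1,\ldots,L_t$ be those of them which have at least two vertices. Let $S_0$ be obtained from $S$ by deleting $U_i\setminus\{a_i\}$ for every long $i$. Then $S_0$ is connected, and (a) and (b) hold.

It remains to prove (c). If $i$ is not long, then $U_i$ has at most $6\cdot17$ vertices. So $S_0$ contains a bounded number of corners. Writing $\nu_i$ for the valency of $i$ in $S$, we have
\[
1=q(x)=\tfrac12\sum_{i\to j}(x_i-x_j)^2+\sum_i\bigl(1-\tfrac12\nu_i\bigr)x_i^2+\sum_{i,j}r_{ij}x_ix_j .
\]
Since $x_i\leqslant6$ and $\nu_i\leqslant6$, it follows from \ref{prop:list} that the number of arrows $i\to j$ with $x_i\neq x_j$ is bounded. Let $K$ be the set of the vertices of $S_0$ which are ends of such arrows, corners, special vertices, or neighbours of special vertices. Its size is bounded. Every other vertex of $S_0$ has exactly one incoming and one outgoing arrow in $S$, and both lie in $S_0$. Hence $S_0$ is the union of a bounded number of paths with ends in $K$ and no interior vertex in $K$.

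Let $p$ be one of these paths. There is nothing to prove if it has length at most $1$. Otherwise, $x$ is constant on $p$ and no vertex of $p$ is special. Another path with the same ends would lie in $S$, by convexity, and could only leave $p$ at its origin. This origin would then be a corner, and the two paths would enter different sides of it, which is impossible. So $p$ and its subpaths are the only paths between their ends. If $p$ were zero, a minimal zero subpath would thus be a minimal relation, and its ends would be special. Hence $p$ is non-zero.
\end{proof}

\section{Counting strings}

\subsection{Strings and turns}

Call a path of $Q$ \emph{isolated} if it represents a non-zero morphism of $\cP$ which no other path represents. Trivial paths and arrows are isolated, and so are the subpaths of an isolated path. If an isolated path factors in $\cP$ through an arrow starting at its origin, then it begins with this arrow, and dually. By (R2), at most $m$ isolated paths start at a given vertex and at most $m$ end there. In particular an isolated path has at most $m$ vertices. By unique lifting, a non-zero path of $\Lambda$ which is the only path between its ends projects onto an isolated path.

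A \emph{string} is a reduced walk in $Q$ in which every directed subwalk is an isolated path or the inverse of one. Its \emph{pieces} are its maximal directed subwalks. A line with a chosen end projects onto a string, and it is determined by this string and this end.

\begin{lem}\label{lem:immersion}
Let $\Delta$ be a finite connected quiver with at most one path from any vertex to any vertex. Let $\Delta\to Q$ be a morphism of quivers which maps paths to isolated paths, and which maps distinct arrows with a common source, or with a common target, to distinct arrows. Then $\Delta$ is a Dynkin quiver.
\end{lem}

\begin{proof}
The induced functor from the path category of $\Delta$ to $\cP$ is cleaving, by the above property of isolated paths. Apply (R3) and Gabriel's theorem.
\end{proof}

A \emph{turn} is a string of length $2$ which is not directed. It is either a \emph{peak} $\beta^{-1}\alpha$, at the common source of $\alpha$ and $\beta$, or a \emph{deep} $\gamma\eta^{-1}$, at the common target of $\gamma$ and $\eta$. The inverse of a turn $\theta$ is a turn different from $\theta$. If $w\theta$ and $\theta w'$ are strings, then so is $w\theta w'$.

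Call $\theta$ \emph{inner} if there is a string $w\theta w'$ with $w$ and $w'$ of length $2$. If there is an inner peak at $v$, then exactly two arrows start at $v$. Indeed, attaching a third one to $w\theta w'$ would give a quiver of type $\widetilde{\mathbb E}_7$, contradicting \ref{lem:immersion}. The dual statement holds for deeps.

\begin{defn}
The \emph{quiver of turns} $\Theta$ has the inner turns as vertices. Given inner turns $\ell_1\ell_2$ and $\ell_3\ell_4$, it has one arrow $\ell_1\ell_2\to\ell_3\ell_4$ for each directed string with first letter $\ell_2$ and last letter $\ell_3$.
\end{defn}

The quiver $\Theta$ is bipartite, since its arrows join peaks and deeps. It has at most two peaks and two deeps at each vertex of $Q$, hence at most $4n$ vertices. Each non-trivial isolated path gives either no arrow of $\Theta$ or two arrows, one for each direction. Inversion of strings defines an anti-automorphism of $\Theta$ which exchanges these two arrows.

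\begin{lem}\label{lem:theta}
The quiver $\Theta$ has no oriented cycle, and none of its vertices is both the target of a multiple arrow and the source of a multiple arrow.
\end{lem}

\begin{proof}
An oriented cycle of $\Theta$, traversed twice, gives a closed walk in $Q$ with at least two peaks and two deeps. The corresponding quiver of type $\widetilde{\mathbb A}$ contradicts \ref{lem:immersion}.

Let $p\neq p'$ be isolated paths from $v$ to $w$ which define arrows of $\Theta$ from a peak $\beta^{-1}\alpha$ to a deep $\gamma\eta^{-1}$. We claim that there is an isolated cycle at $v$ with first arrow $\alpha$, and an isolated cycle at $w$ with last arrow $\gamma$.

By (R1), one of the two paths, say $p'$, represents the composite of the other with a non-invertible endomorphism of $v$ or of $w$. Up to duality, assume that it is an endomorphism of $w$. Since $p'$ is isolated, we have $p'=ps$, where $s$ is an isolated cycle at $w$, and its last arrow is $\gamma$. It suffices to show that $p$ is also a terminal subpath of $p'$, for then $p'=s'p$, where $s'$ is an isolated cycle at $v$ with first arrow $\alpha$.

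If this is not the case, then $p=p_1\xi p_2$ and $p'=p_1'\xi'p_2$ with distinct arrows $\xi,\xi'$. The two turns are inner, so there is a string $w_1pw_2$ in which $p$ is a piece and $w_1,w_2$ have length $3$. Attach to this walk the arrow $\xi'$, at the origin of $p_2$. The new paths are subpaths of $\xi'p_2$, so they are isolated. The resulting tree contains $\widetilde{\mathbb E}_7$, which contradicts \ref{lem:immersion}. This proves the claim.

Now assume that a deep $\gamma\eta^{-1}$ at $w$ is both the target and the source of a multiple arrow. Applying the claim to $\gamma\eta^{-1}$ and to its inverse, we get isolated cycles at $w$ with last arrows $\gamma$ and $\eta$. By (R1), the isolated cycles at $w$ are powers of a single cycle. So $\gamma=\eta$, which is absurd. Peaks are treated dually.
\end{proof}

\subsection{Strings starting from forks}

Let $z$ be a corner in the support $S$ of some indecomposable $\Lambda$-module, and assume that $z$ has a forked side $H$. A string is called \emph{forked} if, for some such $S$, $z$ and $H$, its first letter is the projection of the letter which leaves $z$ into the other side. The lines $L_j$ of \ref{prop:structure} project onto forked strings.

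\begin{lem}\label{lem:twoforks}
There is no string $w$ such that $w$ and $w^{-1}$ are both forked.
\end{lem}

\begin{proof}
Assume that $w$ is such a string, and let $(S,z,H)$ and $(S',z',H')$ be data for $w$ and $w^{-1}$. We regard $H$ and $H'$ as full subcategories of $\widetilde\cP$. Let $\Delta$ be the linear quiver underlying $w$. Form a category $D$ from the disjoint union of $H$, $\Delta$ and $H'$ by identifying the two ends of $\Delta$ with $z$ and $z'$. The vertex $z$ is a source of both $H$ and $\Delta$, or a sink of both, and similarly for $z'$. So the gluing creates no new path, and $D$ is a ray category equipped with a functor $F\colon D\to\cP$.

We check that $F$ is cleaving. It maps non-zero morphisms to non-zero morphisms. Let $\alpha$ be an arrow of $D$ and $\mu$ a non-zero morphism with the same domain, such that $F\mu$ factors through $F\alpha$. If both lie in $H$, or both in $H'$, then the factorisation lifts to $\widetilde\cP$, and hence holds in $D$. If both lie in $\Delta$, then $\mu$ factors through $\alpha$ because $F\mu$ is represented by an isolated path.

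In the remaining cases the common domain is $z$ or $z'$, say $z$, and it is a source. Let $\beta$ be the arrow of $H$ starting at $z$ and let $\beta'$ be the other arrow of $S$ starting at $z$. So $w$ begins with the projection of $\beta'$. If $\mu$ lies in $\Delta$, then it does not factor through the projection of $\beta$, because its path is isolated. If $\mu$ lies in $H$ and $F\mu$ factors through the projection of $\beta'$, then lifting gives a path from the target of $\beta'$ to a vertex of $H$. This path lies in $S$ by convexity and avoids $z$, which is impossible because it joins the two sides of $z$. The dual condition is checked in the same way.

By (R3), $kD$ is representation-finite. Its Tits form is
\[
q^\circ_H(y)+\tfrac12\sum_{i\to j\text{ in }\Delta}(y_i-y_j)^2+q^\circ_{H'}(y).
\]
Choose positive vectors on $H$ and $H'$ on which $q^\circ_H$ and $q^\circ_{H'}$ are at most $0$. Scale them so that their values at $z$ and $z'$ agree, and extend by this value on $\Delta$. The Tits form is at most $0$ on the resulting vector, a contradiction.
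\end{proof}

We are now able to count strings. Note that the exponent for forked strings is half of the general one.

\begin{prop}\label{prop:strings}
The number of strings is $\prec\lambda^{2(d-m)}$, and the number of forked strings is $\prec\lambda^{d-m}$.
\end{prop}

\begin{proof}
Let $\Theta^+$ be the full subquiver of $\Theta$ formed by the inner turns which occur in some forked string. It does not contain both a turn $\ell_1\ell_2$ and its inverse. Otherwise there would be forked strings $w_1$ and $w_2$ with last letters $\ell_1$ and $\ell_2^{-1}$, and the string $w_1w_2^{-1}$ would contradict \ref{lem:twoforks}. Therefore $\Theta^+$ has at most $2n$ vertices, and each isolated path gives at most one of its arrows.

We first count the paths in $\Theta$ and in $\Theta^+$. Up to duality, some vertex $v$ is the domain of exactly $m$ non-zero morphisms of $\cP$. Then at most $d-n-(m-1)$ non-trivial isolated paths do not start at $v$. Call an arrow of $\Theta$ a \emph{$v$-arrow} if it comes from an isolated path starting at $v$. There are at most $2m$ such arrows, and each is incident with one of the at most two inner peaks at $v$. Since $\Theta$ has no oriented cycle, a path of $\Theta$ contains at most four $v$-arrows.

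Fix a set of at most four $v$-arrows, which can be done in at most $(2m+1)^4$ ways, and delete the other $v$-arrows. By \ref{lem:theta}, we may apply \ref{prop:paths} to what remains of $\Theta$ and of $\Theta^+$. The respective values of $E+N/2$ are at most
\begin{align*}
2(d-n-m+1)+4+2n&=2(d-m)+6,\\
(d-n-m+1)+4+n&=d-m+5 .
\end{align*}
So $\Theta$ has $\prec\lambda^{2(d-m)}$ paths and $\Theta^+$ has $\prec\lambda^{d-m}$ paths.

Let $w$ be a string. Consider the turns of $w$ whose middle vertex is at distance at least $3$ from both ends of $w$. They are inner. If there is at least one, then they form, with the pieces between them, a path in $\Theta$. This path lies in $\Theta^+$ if $w$ is forked. The string is recovered from this path by adding at most three pieces at each end, and there are at most $(2m)^6$ ways of doing so. If there is no such turn, then $w$ has at most five pieces, and there are at most $n(2m)^5$ such strings. Finally, \eqref{eq:T} gives
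\begin{equation}\label{eq:n}
n\leqslant d\leqslant m(d-m+1)\leqslant2m\,\lambda^{d-m},
\end{equation}
and the proposition follows.
\end{proof}

\section{The number of indecomposable modules}

We begin with the algebras which give the lower bound. We use the classification of the modules over a string algebra (\cite{BR}).

\begin{ex}\label{ex:lower}
Let $s\geqslant1$. Consider the quiver with vertices $0,1,\ldots,s$ and, for $1\leqslant i\leqslant s$, an arrow $\beta_i\colon i\to i-1$ and a loop $\alpha_i$ at $i$. Let $A_s$ be the monomial algebra in which the only non-zero paths of length at least $2$ are
\[
\alpha_i^2,\ \alpha_i^3,\ \alpha_i^4\quad(1\leqslant i<s)\qquad\text{and}\qquad\alpha_s\beta_s .
\]
It is a string algebra, of dimension $1+6(s-1)+4=6s-1$.

In a string, the letter $\beta_{i+1}$ can only be followed by $\alpha_i^{-1}$. For $i<s$, the letter $\alpha_i^{-1}$ can only be followed by $\alpha_i^{-1}$ or $\beta_i$. Hence the part of a string which follows a letter $\beta_i$ has length at most $5s$ and contains no letter $\beta_j^{-1}$. By inversion, the part which precedes a letter $\beta_i^{-1}$ also has length at most $5s$. Thus the lengths of the strings are bounded in terms of $s$, there is no band, and $A_s$ is representation-finite.

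For any choice of $j_i,l_i\in\{1,2,3,4\}$, where $1\leqslant i<s$, the walk
\[
\beta_1^{-1}\alpha_1^{j_1}\,\beta_2^{-1}\alpha_2^{j_2}\cdots\beta_{s-1}^{-1}\alpha_{s-1}^{j_{s-1}}\;\beta_s^{-1}\alpha_s\beta_s\;\alpha_{s-1}^{-l_{s-1}}\beta_{s-1}\cdots\alpha_2^{-l_2}\beta_2\,\alpha_1^{-l_1}\beta_1
\]
is a string starting at $0$. None of these $16^{s-1}$ strings is the inverse of another, since they all contain $\alpha_s$ and not $\alpha_s^{-1}$. Therefore $u(A_s)\geqslant16^{s-1}$.
\end{ex}

We restate the main theorem before proving it.

\setcounter{Thm}{0}
\begin{Thm}
There is an absolute constant $c$ such that, for every $d\geqslant 1$,
\[
4^{(d-10)/3}\leqslant u(d)\leqslant c\,4^{d/3}.
\]
Moreover, if $A$ is basic and representation-finite of dimension $d$, and if $m$ is the largest dimension of an indecomposable projective or injective $A$-module, then $u(A)\leqslant c\,m^c\,4^{(d-m)/3}$.
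\end{Thm}

\begin{proof}
The lower bound is trivial for $d<5$. For $d\geqslant5$, let $s$ be maximal such that $6s-1\leqslant d$. Then $s-1\geqslant(d-10)/6$. The product of $A_s$ with $d-6s+1$ copies of $k$ has dimension $d$, and it has at least $16^{s-1}\geqslant4^{(d-10)/3}$ indecomposable modules, by \ref{ex:lower}.

Let $A$ be basic and representation-finite. By (R2) and (R4), $u(A)$ is the number of indecomposable $\Lambda$-modules up to translation. By (R5) and (R6), such a module is determined by its dimension vector $x$. We count these vectors using \ref{prop:structure}.

If $x$ is the characteristic function of a line, then it is determined up to translation by a string. This gives $\prec\lambda^{2(d-m)}$ possibilities, by \ref{prop:strings}.

Consider the other case, and suppose that an end of one of the paths in \ref{prop:structure}, (c), is given. Since $S_0$ is connected, we can construct these paths one after the other, in such a way that each new path starts or ends at an end already constructed. Each of them is the lift of an isolated path, so that there are at most $2m$ choices for it once this end is chosen. The vector $x|_{S_0}$ is determined by its values at the ends of the paths, and these values are at most $6$. The $z_j$ are among the ends. Hence there are $\prec1$ possibilities for $S_0$, $x|_{S_0}$ and the $z_j$.

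If $t=0$, then there are $n$ choices for the given end, up to translation. So there are $\prec\lambda^{d-m}$ possibilities for $x$, by \eqref{eq:n}. If $t\geqslant1$, we first choose the forked string onto which $L_1$ projects. Up to translation, this determines $z_1$ and $L_1$. We then choose $S_0$, $x|_{S_0}$ and, if $t=2$, the vertex $z_2$ and the forked string onto which $L_2$ projects. By \ref{prop:strings}, there are $\prec\lambda^{d-m}\cdot\lambda^{d-m}$ possibilities in all.

Thus $u(A)\prec\lambda^{2(d-m)}=4^{(d-m)/3}$, which is the second assertion. For any fixed $c$, the quantity $m^c4^{-m/3}$ is bounded independently of $m$. Hence $u(A)$ is at most a constant multiple of $4^{d/3}$. This remains true if $A$ is not basic, because its basic algebra has smaller dimension and an equivalent module category.
\end{proof}

\section{The radical and the degrees of irreducible morphisms}

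Recall from \cite{L92} that an irreducible morphism $f\colon X\to Y$ has left degree at most $l$ if, for some $l'\leqslant l$ and some module $Z$, there is a morphism $g\colon Z\to X$ in $\rad^{l'}\setminus\rad^{l'+1}$ whose composite with $f$ lies in $\rad^{l'+2}$. The right degree is the dual notion. In particular, every finite degree is smaller than $r(A)$.

We use two results of Chaio, Le Meur and Trepode.
\begin{enumerate}[(D1)]
\item For indecomposables $X,Y$ in an Auslander-Reiten component, the dimension of $\rad^l(X,Y)/\rad^{l+1}(X,Y)$ is computed by the mesh category of a covering of that component, so it depends only on the translation quiver (\cite[\S2]{CLT}; for representation-finite algebras this goes back to \cite{BG}).
\item An irreducible epimorphism with indecomposable domain has left degree $l$ if and only if the inclusion of its kernel lies in $\rad^l\setminus\rad^{l+1}$ (\cite[\S3]{CLT}).
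\end{enumerate}

The upper bound in Theorem~\ref{thm2} rests on the following estimate for multiplicities.

\begin{lem}\label{lem:mult}
If $X$ is an indecomposable $k\cP$-module and $a$ is a vertex of $Q$, then $\dim X(a)\prec1$.
\end{lem}

\begin{proof}
Write $X$ as the push-down of an indecomposable $\Lambda$-module with dimension vector $x$. Then $\dim X(a)$ is the sum of the $x_i$ over the vertices $i$ lying above $a$. In \ref{prop:structure}, the quiver $S_0$ has $\prec1$ vertices, and $x_i\leqslant6$. So it suffices to show that a string passes $\prec1$ times through $a$.

As in the proof of \ref{prop:strings}, all the pieces of a string, except at most six, are the arrows of a path in $\Theta$. These arrows are pairwise distinct, by \ref{lem:theta}. There are at most $m^2$ isolated paths through $a$, and each gives at most two arrows of $\Theta$. Since a piece has at most $m$ vertices, the string passes at most $(2m^2+6)m$ times through $a$.
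\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We have already noticed that $\delta(d)<r(d)$. To bound $r(A)$, we may assume that $A=k\cP$, by Morita invariance, (R2) and (D1).

Suppose that $\rad^l\neq0$. Then there are non-isomorphisms $X_0\to X_1\to\cdots\to X_l$ between indecomposable modules whose composite does not vanish on some $\xi_0\in X_0(a)$. Let $\xi_j\in X_j(a)$ be the image of $\xi_0$. Let $\Phi_j$ be the subfunctor of the evaluation functor $X\mapsto X(a)$ on $\md A$ generated by $\xi_j$. Then $\Phi_0\supseteq\Phi_1\supseteq\cdots\supseteq\Phi_l\neq0$. These inclusions are strict, since otherwise some $\xi_j$ would be fixed by a nilpotent endomorphism of $X_j$. Hence $l+1\leqslant\sum_X\dim X(a)$, where $X$ runs through the indecomposable modules. By \ref{lem:mult} and Theorem~\ref{thm1}, we get
\[
r(A)\prec u(A)\prec4^{(d-m)/3}.
\]
As before, this gives $r(A)\leqslant c\,4^{d/3}$.

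For the lower bound, consider the algebra $A_s$ of \ref{ex:lower}, and write $M(w)$ for the module of a string $w$. A string starting at $0$ can be continued by at most one direct letter and at most one inverse letter. Order these strings lexicographically, with the convention that continuing with a direct letter comes before stopping, and stopping comes before continuing with an inverse letter. The smallest one is the trivial string, whose module is the simple module $S_0$ at the vertex $0$.

Let $w<w'$, and let $v$ be their longest common initial substring. Then $M(v)$ is a quotient of $M(w)$ and a submodule of $M(w')$. The composite $M(w)\to M(v)\to M(w')$ is not an isomorphism, and it maps the first basis vector to the first basis vector. There are at least $16^{s-1}$ non-trivial strings starting at $0$. Composing the morphisms between consecutive strings, we therefore get a non-zero morphism with domain $S_0$ which lies in $\rad^{16^{s-1}}$.

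This morphism is injective, so the injective hull $S_0\to I_0$ factors through it and also lies in $\rad^{16^{s-1}}$. The radical is nilpotent. By (D2), the irreducible epimorphism $I_0\to I_0/S_0$ thus has finite left degree, at least equal to $16^{s-1}$. Choosing $s$ as in the proof of Theorem~\ref{thm1}, and taking a product with copies of $k$, we conclude that $\delta(d)\geqslant4^{(d-10)/3}$.
\end{proof}

\end{document}
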